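# Grassmannians and Pseudosphere Arrangements Beyond Rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins proved that in rank 3 the pseudolinear Grassmannian, a space of weighted pseudosphere arrangements, deformation retracts to the real Grassmannian. We show that 3 is the largest rank in which this theorem holds. In rank 4 the two spaces are not homotopy equivalent for any finite number $n\ge 460$ of elements. In rank $k\ge5$ they are not homotopy equivalent for any $n$, including $n=\infty$, so the infinite pseudolinear Grassmannian is not a classifying space. In the positive direction, we show that the rank 4 MacPhersonian is a homotopy retract of the pseudolinear Grassmannian. We also show that, in the homeomorphism metric, pseudolinear realization spaces are weakly contractible exactly in ranks at most 4.

Math Subject Classification: 52C40, 52C30, 14M15, 57R22

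## 1 Introduction

Every oriented matroid can be realized by pseudospheres, although many cannot be realized by vectors. Dobbins [D1] used this to enlarge the Stiefel manifold $\mathrm V_{k,n}$ to a space $\mathrm{PsV}_{k,n}$ of weighted pseudosphere arrangements, and the Grassmannian $\mathrm G_{k,n}$ to $\mathrm{PsG}_{k,n}=\mathrm{PsV}_{k,n}/\mathrm O_k$. For $k=3$ he proved that the larger spaces deformation retract to the smaller ones, that $\mathrm{PsG}_{3,\infty}$ classifies vector bundles, and that the realization space of each oriented matroid is contractible. He later built on this to prove the MacPhersonian conjecture in rank 3 [D2].

He named two possible obstacles in higher rank: the homeomorphism groups of spheres, and Liu's disconnected extension spaces [L2]. We know of no published result on $\mathrm{PsG}_{k,n}$ for $k>3$.

We prove that the deformation retraction theorem fails in every rank above 3; see Theorem 3.1. For $k\geq5$ it fails for every $n$, and the cause is the Kirby–Siebenmann class. The main work there is to show that the obstruction persists however many pseudospheres are allowed. For $k=4$ the homeomorphism group gives no obstruction, and the cause is combinatorial.

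Two parts of the rank 3 theory do extend to rank 4. All weak maps can be realized simultaneously by degenerations of arrangements, so the MacPhersonian is a homotopy retract of $\mathrm{PsG}_{4,n}$; see Theorem 3.2. We use this in both parts of Theorem 3.1. Also, realization spaces stay weakly contractible in one of the two metrics of [D1]; see Theorem 3.3.

We do not decide whether $\mathrm{PsG}_{4,n}\simeq \mathrm G_{4,n}$ for $n=\infty$ or for $n<460$.

Several ideas come from earlier work. The map on covectors in Section 3.2 is Anderson's [A2]; we add that its fibres are acyclic and that it can be made homotopy coherent. The parity rule that locks triangles in Section 3.4 is Liu's [L1, L2]; we use a deterministic version and add a twist that prevents degeneration.

## 2 Main definitions

### 2.1 Basic notation

For oriented matroids we follow [BLSWZ]. Sign vectors are ordered coordinatewise by $0<+$ and $0<-$, and $\circ$ denotes their composition.

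A space is *acyclic* if it has the integral homology of a point. We use the Vietoris–Begle theorem without comment: a proper piecewise linear (PL) surjection with acyclic fibres is a homology isomorphism. Relative groups of a map are those of its mapping cylinder.

The order complex of a poset $X$ is $\|X\|$. We topologize $X$ by declaring its upper sets open. The map $\mathrm{top}:\|X\|\to X$, which sends a point to the top of its supporting chain, is then a weak equivalence [Mc].

### 2.2 Pseudolinear Grassmannians

We recall the definitions of [D1]. A *pseudosphere* is a map $\theta:\mathrm S^{k-1}\to\{+,0,-\}$ with $\theta\circ\varphi=\operatorname{sign}x_k$ for some orientation preserving homeomorphism $\varphi$. A *weighted pseudosphere* is a pair $(r,\theta)$ with $r>0$, or the trivial pair $(0,0)$. The *Fréchet distance* between two of them is
$$\inf_{\varphi,\varphi'}\ \sup_{x_k=0}\ \|r\varphi(x)-r'\varphi'(x)\| .$$

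The space $\mathrm{PsV}_{k,n}$ consists of the $n$-tuples whose nontrivial members form a pseudosphere arrangement with no common zero. It carries the maximum of the Fréchet distances. The homeomorphism group $\hom(\mathrm S^{k-1})$ acts by precomposition, written $A*\psi$. Identifying a vector $a$ with $(\|a\|,\operatorname{sign}\langle a,\cdot\rangle)$ embeds $\mathrm V_{k,n}$ as the set of Parseval frames. For $n=\infty$ we take direct limits.

Each $A$ has an oriented matroid $\mathrm{om}(A)$, whose nonzero covectors index a regular cell decomposition of the sphere. The *realization spaces* of $M$ are $\mathrm{PsV}(M)=\mathrm{om}^{-1}(M)$ and $\mathrm{PsG}(M)=\mathrm{PsV}(M)/\mathrm O_k$.

On $\mathrm{PsV}(M)$ there is also the *homeomorphism metric*. It is the distance between the weight vectors plus the infimum of $\sup_x\|\psi(x)-x\|$ over homeomorphisms $\psi$ carrying one arrangement to the other. In rank 3 the two metrics give the same topology [D1]. We use the Fréchet metric unless we say otherwise.

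**Observation 2.1.** $\mathrm{PsV}_{k,n}\to\mathrm{PsG}_{k,n}$ is a principal $\mathrm O_k$-bundle for finite $n$, and hence a Serre fibration for $n=\infty$. Indeed, a stabilizer is a compact Lie group preserving each cell. By Newman's theorem and induction on dimension it fixes each cell pointwise. So the action is free, and Gleason's theorem applies; see [Br] for both theorems.

### 2.3 MacPhersonians

$\mathrm{MacP}_{k,n}$ is the poset of rank $k$ oriented matroids on $E=[n]$, where $N\le M$ if every covector of $N$ lies below a covector of $M$. In that case every nonzero covector of $M$ lies above a nonzero covector of $N$ [BLSWZ, §7.7].

A point off a pseudosphere keeps its side under a small perturbation, by invariance of linking numbers. Hence $\mathrm{om}:\mathrm{PsG}_{k,n}\to\mathrm{MacP}_{k,n}$ is continuous.

Choose a semialgebraic triangulation of $\mathrm G_{k,n}$ that is invariant under signed permutations of $E$, with $\mathrm{om}$ constant on open simplices. Applying $\mathrm{om}$ to barycentres gives an equivariant simplicial map
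$$\mu:\mathrm G_{k,n}\to\|\mathrm{MacP}_{k,n}\|,\qquad \mathrm{top}\circ\mu=\mathrm{om}.$$

The poset of pairs $(M,Y)$, with $Y$ a nonzero covector of $M$, is a spherical quasifibration over $\mathrm{MacP}_{k,n}$ [AD].

**Observation 2.2.** If a sphere bundle carries a continuous family $A_b$ of weighted arrangements, then its spherical fibration is pulled back from $\mathrm{MacP}_{k,n}$ by $b\mapsto\mathrm{om}(A_b)$. Indeed, sending a point of the fibre over $b$ to the pair of $\mathrm{om}(A_b)$ and its sign vector is continuous, and is a weak equivalence on fibres.

### 2.4 Bergman fans and orthants

Give $\mathbb R^E$ the sup norm. For $s\ge0$, let $x^s$ be the sign vector that equals $\operatorname{sign}x_e$ where $|x_e|>s$ and is $0$ elsewhere. The *real Bergman fan* of $M$ is
$$\Sigma(M)=\{x\in\mathbb R^E: x^s\text{ is a covector of }M\text{ for all }s\geq 0\}.$$
Its unit sphere $S(M)$ is the order complex of the nonzero covectors, so $\Sigma(M)\cong\mathbb R^k$. For nonloops $e$, the sets $S_e(M)=S(M)\cap\{x_e=0\}$ form a pseudosphere arrangement realizing $M$.

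The closed *orthant* with sign vector $W$ and corner $c$ is $\{x: W_e(x_e-c_e)\ge0\text{ for all }e\}$. In the open orthant, the inequalities with $W_e\neq0$ are strict. An orthant is *central* if $c=0$, and *$M$-admissible* if $W$ lies below a covector of $M$. If $N\le M$, then $N$-admissible orthants are $M$-admissible.

Given $\tau\ge0$, let $\mathrm{lo}(x)$ be $x$ with each coordinate clamped to $[-\tau,\tau]$, and let $\mathrm{hi}(x)=x-\mathrm{lo}(x)$.

## 3 Rank 4 and higher

In this section we prove the following results.

**Theorem 3.1.** *$\mathrm{PsG}_{k,n}$ is not weakly homotopy equivalent to $\mathrm G_{k,n}$ in either of the following cases:*

*(a) $k=4$ and $460\le n<\infty$;*

*(b) $k\ge5$ and $k\le n\le\infty$.*

*In these cases $\mathrm{PsV}_{k,n}$ does not deformation retract to $\mathrm V_{k,n}$, even nonequivariantly.*

**Theorem 3.2.** *For $4\le n\le\infty$ there is a continuous map $\sigma:\|\mathrm{MacP}_{4,n}\|\to\mathrm{PsG}_{4,n}$ with $\mathrm{om}\circ\sigma=\mathrm{top}$. Thus $\mathrm{MacP}_{4,n}$ is a retract of $\mathrm{PsG}_{4,n}$ up to weak equivalence.*

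**Theorem 3.3.** *Let $M$ have rank $k$. In the homeomorphism metric, $\mathrm{PsG}(M)$ is weakly equivalent to $\hom(\mathrm S^{k-1})/\mathrm O_k$, so it is weakly contractible if and only if $k\le4$. For $k\ge5$ it is not weakly contractible in the Fréchet metric either.*

The last sentence of Theorem 3.1 follows from the first by Observation 2.1. The case $n=\infty$ gives the following.

**Corollary 3.4.** *For $k\ge5$, $\mathrm{PsV}_{k,\infty}$ is not contractible, and $\mathrm{PsG}_{k,\infty}$ is not a classifying space for rank $k$ vector bundles.*

### 3.1 Tools

We use the following known results.

- **(T1)** The group $\hom(\mathrm S^{k-1})$ is locally contractible [EK]. For $k\le4$ the inclusion of $\mathrm O_k$ is a weak equivalence; the case $k=4$ is due to Hatcher [H].
- **(T2)** A cellular surjection between spheres of dimension 2 or 3 is a uniform limit of homeomorphisms [Si]. This applies to PL surjections with acyclic fibres, since in these dimensions a regular neighbourhood of such a fibre is a ball.
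- **(T3)** Let $\mathcal H$ be a dense, uniformly locally contractible subset of a metric space. Every map from a compact polyhedron to that space has a homotopy that lies in $\mathcal H$ at all positive times [EW].
- **(T4)** The map $\mu$ is injective on mod 2 homology [AD], and its source and target have isomorphic fundamental groups [A1]. They are homotopy equivalent for $k\le3$ [Ba, D2]. By duality, $\mu$ is therefore a mod 2 homology isomorphism when $\min(k,n-k)\le3$.

**Lemma 3.5.** *For $k\ge5$, some element of order 2 in $\pi_3\hom(\mathrm S^{k-1})$ defines a sphere bundle over $\mathrm S^4$ that is not fibre homotopy trivial.*

*Proof.* We have $\hom(\mathrm S^{k-1})/\mathrm O_k\cong\mathrm{Top}(k-1)/\mathrm O_{k-1}$. Its $\pi_3$ maps isomorphically to $\pi_3(\mathrm{Top}/\mathrm O)=\mathbb Z/2$, by [KS, Essay V] for $k\ge6$ and by [FQ, Theorem 8.7A] for $k=5$. Also $\pi_3\mathrm O_k=\pi_3\mathrm O$. Hence $\pi_3\hom(\mathrm S^{k-1})\cong\pi_3\mathrm{Top}$, which is $\mathbb Z\oplus\mathbb Z/2$ [HW]. The kernel of the map from $\pi_3\mathrm{Top}$ to stable spherical fibrations is $\pi_4(G/\mathrm{Top})=\mathbb Z$, so it does not contain the torsion element. ∎

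**Lemma 3.6.** *Let $A\to B$ be a map of connected spaces, both with fundamental group $\mathbb Z/2$ and both weakly equivalent to complexes with finite skeleta. If $H_j(B,A;\mathbb F_2)=0$ for $j\le4$, then $\pi_3(B,A)$ and $\pi_4(B,A)$ are finite of odd order.*

*Proof.* The map is an isomorphism on $\pi_1$. The transfer sequence gives the same vanishing for the double covers. Now apply the relative Hurewicz theorem localized at 2. ∎

### 3.2 Interpolation along weak maps

In this subsection the rank is arbitrary.

**Lemma 3.7.** *If $Q$ is an $M$-admissible orthant, then $\Sigma(M)\cap Q$ is acyclic. Suppose also that $Q$ is closed, with $-\tau<W_ec_e\le\tau$ for all $e$, and let $Q_0$ be the central closed orthant with the same sign vector. Then $\mathrm{hi}$ maps $\Sigma(M)\cap Q$ onto $\Sigma(M)\cap Q_0$ with acyclic fibres.*

*Proof.* Reorient so that the inequalities read $x_e\ge c_e$. We show that
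$$K=\Sigma(M)\cap Q\cap\{\|x\|\le\rho\}$$
is acyclic when $Q$ is closed and $\rho\ge\|c\|$. The first assertion then follows by exhaustion. We induct on the number of values $|c_e|$ in $(0,\rho)$.

If there are none, each inequality is vacuous, or says $x_e\ge0$, or says $x_e=\rho$. If none is of the last kind, $K$ is star shaped. Otherwise $K$ is the order complex of the cells in an intersection of closed and open sides, and is a deformation retract of that intersection. By admissibility, the intersection lies between a closed ball and its interior [BLSWZ, §5.1]. So it is contractible.

For the inductive step, fix $\tau\in(0,\rho)$. Let $u=\mathrm{hi}(x)$ have zero set $Z$. Then $u$ determines $x$ off $Z$, while $x|_Z$ can be any point of $\Sigma(M|Z)$ of norm at most $\tau$.

An inequality with $c_e>\tau$ or $c_e\le-\tau$ is equivalent to $u_e\ge\mathrm{hi}(c)_e$. Any other is equivalent to $u_e\ge0$, together with $x_e\ge c_e$ in case $e\in Z$. So the image $\mathrm{hi}(K)$ and all fibres of $\mathrm{hi}|_K$ are again sets of the same form as $K$. If $\tau$ is one of the $|c_e|$, they all have fewer values, which completes the induction. The same description of the fibres proves the second assertion. ∎

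Let $N\le M$. A *collapse* is a PL, positively homogeneous, norm preserving map $g:\Sigma(M)\to\Sigma(N)$ such that

1. $\operatorname{sign}g(x)\le\operatorname{sign}x$ for all $x$;
2. $g^{-1}(y)\cap Q_0$ is acyclic for every central closed $N$-admissible orthant $Q_0$, including $\mathbb R^E$, and every $y\in\Sigma(N)\cap Q_0$.

Composites of collapses are collapses.

If $e$ is a nonloop of $N$, a collapse maps $S_e(M)$ onto $S_e(N)$ with acyclic fibres. To see this, take $y\in S_e(N)$. The fibre $g^{-1}(y)$ and its two halves $\pm x_e\ge0$ are acyclic, so the intersection of the halves is acyclic too.

**Lemma 3.8.** *The space of collapses $\Sigma(M)\to\Sigma(N)$, with the uniform metric on $S(M)$, is nonempty and contractible.*

*Proof.* Following [A2], let $\Phi(W)$ be the largest covector of $N$ below a sign vector $W$. Define a PL map $F:\mathbb R^E\to\Sigma(N)$ by $F(x)^s=\Phi(x^s)$. It preserves norms on $\Sigma(M)$.

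Let $f:\Sigma(M)\to\mathbb R^E$ be either the inclusion, or
$$f(x)=\mathrm{lo}(x)+g(\mathrm{hi}(x))$$
for a collapse $g$ and some $\tau>0$. Then $f$ preserves signs and $Ff$ preserves norms.

*Step 1: $f^{-1}(Q)$ is acyclic for every $N$-admissible orthant $Q$.* For the inclusion this is Lemma 3.7. In the other case we may assume $Q$ is closed, by exhaustion.

The inequalities with $-\tau<W_ec_e\le\tau$ define an orthant $Q'$, and they hold for $f(x)$ exactly when they hold for $x$. The remaining inequalities say that $g(\mathrm{hi}(x))$ lies in an orthant $Q''$ with the same signs. So $g\circ\mathrm{hi}$ maps $f^{-1}(Q)$ onto $\Sigma(N)\cap Q'_0\cap Q''$. Its fibres are acyclic by Lemma 3.7 and condition 2, and its image is acyclic by Lemma 3.7.

*Step 2: $Ff$ satisfies condition 2.* Fix $Q_0$ and $y$, and let $T$ be a covector of $N$ above the sign vector of $Q_0$. Put $E_s=\{e:|y_e|=s\}$. For $s>0$, write $y^{s-}$ for $y^{s-\varepsilon}$ with $\varepsilon$ small.

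We claim that the complement of $R=F^{-1}(y)\cap Q_0$ in $\mathbb R^E$ is the union of the following open orthants with corner $y$:

- $\{y_e(x_e-y_e)<0\}$, for $y_e\ne0$;
- $\{T_ex_e<0\}$, for each $e\in E_0$ that is constrained by $Q_0$;
- $\{Z_e(x_e-y_e)>0\text{ for all }e\in E_s\text{ with }Z_e\ne0\}$, for $s\ge 0$ and covectors $Z>y^s$ of $N$, with $Z\le y^{s-}$ if $s>0$.

Indeed, avoiding the first kind means that $y^s\le x^s$ for all $s$. Given this, avoiding the second kind means that $x\in Q_0$, and lying in an orthant of the third kind gives $\Phi(x^s)\ge Z>y^s$. Conversely, if $F(x)\ne y$, take the least $s$ with $\Phi(x^s)>y^s$. Then $Z=\Phi(x^s)$ gives an orthant of the third kind containing $x$.

Consider a nonempty intersection of these orthants. Let $Z_s$ be the composition of $y^s$ with the covectors used at level $s$. Put
$$C_s=Z_s\circ(-y^{s-})\quad(s>0),\qquad C_0=Z_0\circ(-T).$$
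On $E_s$, the sign vector of the intersection lies below $C_s$. Also $C_s$ vanishes on $E_{s'}$ for $s'<s$. Composing the $C_s$ in decreasing order of $s$ therefore shows that the intersection is an $N$-admissible orthant.

By Step 1 and Lemma 3.7, both $\Sigma(M)\setminus f^{-1}(R)$ and $\Sigma(N)\setminus R$ have the homology of the nerve of this cover. The latter space is $\Sigma(N)\setminus\{y\}\simeq\mathrm S^{k-1}$. By Alexander duality in $\Sigma(M)\cong\mathbb R^k$, the compact polyhedron $f^{-1}(R)=(Ff)^{-1}(y)\cap Q_0$ is acyclic.

*Step 3: the contraction.* By Step 2, $F|_{\Sigma(M)}$ is a collapse. For any collapse $g$, so is the homogeneous extension of
$$x\mapsto F(\mathrm{lo}(x))+g(\mathrm{hi}(x))=Ff(x),\qquad x\in S(M).$$
This depends continuously on $(g,\tau)$. It equals $g$ at $\tau=0$ and $F$ at $\tau=1$. ∎

### 3.3 Deforming arrangements in rank 4

*Proof of Theorem 3.2.* Let $\mathcal H(M)$ be the space of homeomorphisms $S(M)\to\mathrm S^3$ modulo $\mathrm O_4$. Let $\overline{\mathcal H}(M)$ be the space of their uniform limits modulo $\mathrm O_4$.

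By (T1), $\mathcal H(M)$ is weakly contractible and locally contractible. The local contractibility is uniform, since $\hom(S(M))$ acts transitively by isometries. By (T3), every map from the boundary of a cube to $\overline{\mathcal H}(M)$ extends over the cube with the interior mapping into $\mathcal H(M)$. By (T2), precomposition with a collapse maps $\overline{\mathcal H}(N)$ to $\overline{\mathcal H}(M)$.

Adjoin a least element $\hat0$ to $\mathrm{MacP}_{4,n}$. An *arrow* $M\to N$ is a collapse if $N\neq\hat0$, and an element of $\overline{\mathcal H}(M)$ if $N=\hat0$. We use the cubical description of homotopy coherence [BV]. For each chain $M_0<\dots<M_r$ with $r\ge1$, choose a continuous family of arrows $g_\lambda:M_r\to M_0$, $\lambda\in[0,1]^{r-1}$, with these properties:

- If $\lambda_i=1$, then $g_\lambda$ is the arrow chosen for the chain without $M_i$.
- If $\lambda_i=0$, then $g_\lambda$ is the composite of the arrows chosen for $M_i<\dots<M_r$ and $M_0<\dots<M_i$.
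- If $M_0=\hat0$ and all $\lambda_i>0$, then $g_\lambda\in\mathcal H(M_r)$.

This is possible by induction on $r$. The first two rules prescribe the family consistently on the boundary of the cube. It extends over the cube by Lemma 3.8 or by the previous paragraph.

Now let $M_0=\hat0$ and set $\lambda_r=0$. The cube maps onto the simplex of $M_1<\dots<M_r$ by
$$t_i=\lambda_1\cdots\lambda_{i-1}(1-\lambda_i).$$
Let $j$ be the first index with $\lambda_j=0$. Then $\mathrm{top}(t)=M_j$. We have $g_\lambda=h\circ g'$, where $g'$ is a collapse and $h\in\mathcal H(M_j)$ depends only on $t$.

Let $\sigma(t)$ be the arrangement of the oriented pseudospheres $h(S_e(M_j))$. Give $e$ the weight $\sum t_i$, summed over those $i$ for which $e$ is a nonloop of $M_i$. The rules make $\sigma$ well defined on $\|\mathrm{MacP}_{4,n}\|$, and $\mathrm{om}(\sigma(t))=M_j$.

It suffices to check continuity on each cube. The weights are continuous. Where the weight of $e$ is positive, (T2) shows that $g_\lambda|_{S_e(M_r)}$ is a uniform limit of parameterizations of the $e$-th pseudosphere. Their orientation is determined by the degree of a representative of $g_\lambda$, which is the same for nearby maps. So for nearby $\lambda,\lambda'$, the unweighted Fréchet distance is at most the uniform distance between nearby representatives of $g_\lambda$ and $g_{\lambda'}$.

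For $n=\infty$, carry out the construction for $n=4,5,\dots$ in turn, keeping the earlier choices. ∎

### 3.4 A disconnected space of liftings

A *lifting* of a multigraph $\Gamma$ is a function $L$ from directed cycles to signs, with $L(-C)=-L(C)$, that satisfies the *theta condition*. This says that if $C_1+C_2+C_3=0$ are the cycles of a theta subgraph, then their signs are all zero or include both $+$ and $-$.

By Las Vergnas's theorem [BLSWZ, §7.1], applied to the dual, each lifting defines an oriented matroid $\hat L$ on the edges and one further element $o$. Its contraction $\hat L/o$ is the graphic oriented matroid, and each $(C,L(C))$ is a circuit.

We order liftings pointwise. A lifting is *coherent* if $L(C)=\operatorname{sign}\sum_a C_a\gamma_a$ for some real numbers $\gamma_a$.

**Lemma 3.9.** *There is a connected multigraph $\Gamma$ on $\{1,2,3,4\}$ with 228 edges, and a lifting $L\neq0$, whose component in the poset of nonzero liftings contains neither $-L$ nor a coherent lifting.*

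*Proof.* *The graph.* Order $\mathbb Z^2$ lexicographically, and put
$$X_1=X_2=\{0,1\}^2,\qquad X_3=X_4=\{u\in\mathbb Z:2\le|u|\le6\}\times\{0,1\}.$$
For $i<j$, take one edge $i\to j$ for each label in $X_j-X_i$. This gives 9 edges of class 12, 75 edges of class 34, and 36 edges in each of the other four classes. In those four classes, the first coordinate of a label lies in $[1,6]$ or in $[-7,-2]$. Call the edge *high* or *low* accordingly.

Define a weakly increasing map $\pi$ on $\mathbb Z^2$ by
$$\pi(r)=\begin{cases}r& r\le(0,0),\\ (0,0)&(0,0)\le r\le(1,0),\\ r-(1,0)& r\ge(1,0).\end{cases}$$
In a triangle formed by a 34-edge and two high edges, we replace the label $r$ of the 34-edge by $\pi(r)$. We call such a triangle *twisted*.

*The lifting.* A digon or triangle gets the sign of its total, meaning the signed sum of its labels, whenever that total is nonzero.

To break ties, assign the three nontrivial characters of $(\mathbb Z/2)^2$ to the three pairs of opposite classes, and write $\chi_{ij}$ for the character of class $ij$. Let $T_l$ denote a triangle missing vertex $l$, oriented as a face of the tetrahedron $1234$. If its total is zero, put
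$$L(T_l)=\kappa_l\prod_{ij\in T_l}\chi_{ij}(r_{ij}),\qquad \kappa=(+,+,+,-),$$
where the $r_{ij}$ are its labels after twisting.

Triangle signs are monotone in each label. To see this, note that passing from low to high changes the first coordinate of the total by at least 3, while twisting changes it by at most 1.

Next, no $K_4$ has four triangles $T_1,\dots,T_4$ of the same sign. There are two cases.

- If none or two of the triangles are twisted, the four totals sum to zero. So either both signs occur among the totals, or all totals vanish and the four signs have product $-$.
- If exactly one is twisted, then $T_3$ or $T_4$ has a high and a low edge. The first coordinate of its total is then at least 2 in absolute value. The four first coordinates sum to $0$ or $\pm1$, so both signs occur.

Fix a direction for each of the three types of 4-cycle. Make a 4-cycle positive if some chord splits it into two positive triangles, and negative otherwise. This is monotone in each label. If one chord gives two positive triangles, no chord gives two negative ones. For parallel chords this follows from monotonicity, and for opposite chords from the statement about $K_4$.

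A theta subgraph on at most four vertices is a cycle with a doubled edge or a 4-cycle with a chord. So we have shown that $L$ is a lifting.

*Locking.* A *frame* of $x\in X_1\times\dots\times X_4$ is a $K_4$ whose labels after twisting are $x_j-x_i$. Every $x$ has a frame. All four totals of a frame vanish, so one triangle differs in sign from the other three. Call it *odd*.

Let $L'$ be a lifting whose value on every triangle of a frame is zero or agrees with $L$. We claim that if $L'$ vanishes on one such triangle, then $L'=0$.

If $L'$ vanishes on the odd triangle of a frame, it vanishes on all four. Otherwise the two chords of some 4-cycle would impose conflicting theta conditions. Call $x$ *dead* if $L'$ vanishes on the four triangles of some frame of $x$.

Let $d_{jl}$ be the nonzero element of $\ker\chi_{jl}$. Changing $x_j$ by $d_{jl}$ modulo 2 preserves the signs of $T_j$ and $T_l$, and reverses the other two. So as $x_j$ runs through the four residues, each of the four triangles is odd once. In particular, each triangle of a frame is odd in some frame, so there is a dead point. Moreover, if $x$ is dead with $T_l$ odd, then changing $x_j$ by $d_{jl}$ gives a dead point with $T_j$ odd.

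Choose one representative of each residue in each $X_i$. This gives a box of 256 points; suppose it contains a dead point. A walk in the complete digraph on $\{1,2,3,4\}$ moves dead points to dead points, the arc $l\to j$ adding $d_{jl}$ to $x_j$.

Closed walks realize the whole mod 2 cycle space of this digraph, which has dimension 9. An element of that space adds zero exactly when it consists of all arcs into some set of vertices of even size. These elements form a subspace of dimension 3. So we reach $2^6$ points for each odd index, and the whole box is dead. Any two points are joined by a chain of overlapping boxes, so all points are dead.

Call parallel edges *equivalent* if $L'$ vanishes on their digon. By the theta condition, if two vanishing triangles have equivalent edges in two classes, then their third edges are equivalent. We apply this repeatedly.

1. Take $x$ with $x_3=x_4>0$ and $T_4$ odd. Then $L'$ vanishes on all frames of $x$. So the 34-edges labelled $(0,0)$, $(0,1)$ and $(1,0)$ are equivalent.
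2. The triangles $134$ and $234$ with $x_3,x_4<0$ now show that the low edges of each class are equivalent.
3. The triangles $123$ and $124$ then show that all 12-edges are equivalent, and next that the high edges of each class are equivalent.
4. Hence 34-edges are equivalent when their first coordinates lie in the same one of $[-12,-4]$, $[-4,4]$, $[4,12]$. These ranges overlap, so all 34-edges are equivalent.
5. The triangles $134$ and $234$ finally make the low and high edges of each class equivalent.

So $L'$ vanishes on all digons and on one $K_4$, which gives $L'=0$ as claimed.

It follows that the liftings that agree with $L$ on all triangles of frames form a union of components of the poset of nonzero liftings. This set contains no pair $\pm K$. The nonzero coherent liftings form a connected set that is closed under negation, so none of them lies in it. ∎

### 3.5 Extra homology in rank 4

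Take $\Gamma$ and $L$ from Lemma 3.9. Put $m=228$, and let $n\ge 2m+4=460$. Consider the following vectors, where $a:i\to j$ runs over the edges of $\Gamma$:
$$b_i=z_ie_i\quad(1\le i\le4),\qquad a^\pm=z_{a,i}e_i\pm z_{a,j}e_j .$$
We call the variables $z$ *entries*. Name $2m+4$ elements of $E$ after these vectors, and let the other elements be zero vectors.

Negating an entry $h$ amounts to a signed permutation $\epsilon_h$ of $E$. The $\epsilon_h$ are commuting involutions. Let $P\cong(\mathbb Z/2)^4$ be generated by the four products of all $\epsilon_h$ at one vertex; these act as the coordinate reflections.

Let $Y\subset\mathrm{MacP}_{4,n}$ be the fixed poset of $P$. Let $Y'\subset\|Y\|$ be the union of the fixed sets of the $\epsilon_h$.

Each nonzero determinant of four of our vectors is a constant times a monomial times a product of binomials $z_C\pm z_{-C}$. Here $C$ is a directed cycle of $\Gamma$, and $z_C$ is the product of the entries at the heads of its edges.

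Let $K$ be a lifting, and let $H$ be a set of entries that includes one at each vertex. Treat the entries in $H$ as positive and the others as zero. Give $z_C-z_{-C}$ the sign $K(C)$ when both terms survive. This assigns a sign to each determinant.

**Claim 3.10.** *These signs define an oriented matroid $M(K,H)\in Y$, which is fixed by $\epsilon_h$ for each $h\notin H$.*

*Proof.* Oriented matroids on at most 7 elements are realizable [BLSWZ, §8.3], and graphic ones are projectively unique. So $K$ is coherent on any six edges. The signs on any six elements therefore come from real entries, with $z_{a,j}/z_{a,i}=\exp\gamma_a$ when both entries survive.

This gives the three-term Grassmann–Plücker relations. It also shows that the dependent cycles form a biased graph, and that the nonzero signs mark the bases of its frame matroid [Z]. So the signs form a chirotope [BLSWZ, Theorem 3.6.2]. The symmetries follow from the construction. ∎

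Write $M_K$ for $M(K,H)$ when $H$ contains all entries. Thus $M_0$ is realized by setting all entries equal to 1, and $M_0\notin Y'$. Let $B=\{b_1,\dots,b_4\}$.

**Claim 3.11.** *The map $K\mapsto M_K$ is an isomorphism from the poset of nonzero liftings to $Y_{>M_0}$. No element of $Y_{<M_0}$ has $B$ as a basis with the same fundamental circuits as $M_0$.*

*Proof.* By $P$-invariance, every $M\in Y_{\ge M_0}$ has the same fundamental circuits as $M_0$.

Let $M\in Y$ be any element with these fundamental circuits. The Grassmann–Plücker relations involving $B$ are the Laplace expansions. They determine the signs of all determinants without a factor $z_C-z_{-C}$. Together with $P$-invariance, they reduce the others to one sign $K(C)$ for each cycle, that of $\{a^-:a\in C\}\cup\{b_l:l\notin C\}$. So $M$ is given by our rule for some function $K$. If $M\le M_0$, then $K=0$.

It remains to check the theta condition when $M\ge M_0$. Direct the three paths of a theta subgraph from one branch vertex to the other, and reorient the elements $a^-$ accordingly. By Cramer's rule, $M$ has a vector whose sign along the $i$-th path is $K(C_i)$, where $C_i$ is the cycle avoiding that path. A potential that decreases along all three paths gives a covector of $M_0$ that is positive on all these elements. Hence $M$ has such a covector too, and orthogonality gives the theta condition. ∎

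From now on chains have coefficients in $\mathbb F_2$. Put $d=m+3$.

**Claim 3.12.** *There is a $(d-1)$-cycle $\alpha$ in $\|Y_{<M_0}\|\cap Y'$ that is not a boundary in $\|Y_{<M_0}\|$, but bounds a chain $\beta_K$ in $\|Y_{<M_K}\|\cap Y'$ for every lifting $K\neq0$.*

*Proof.* Let
$$D_K=[0,1]^m\times\{x\in\Sigma(\hat K):\|x\|\le1,\ x_o\ge0\}.$$
This is a $(d+1)$-ball. Its face $D=\{x_o=0\}$ is a $d$-ball that does not depend on $K$. For $(w,x)\in D_K$ and $a:i\to j$, put
$$z_{a,i}=w_a\min(1,1+x_a),\qquad z_{a,j}=w_a\min(1,1-x_a),\qquad z_l=1-\max_a z_{a,l}.$$
Let $H(w,x)$ be the set of nonzero entries.

If $H(w,x)\subseteq H$, then $M(K,H(w,x))\le M(K,H)$. To prove this, we need $K(C)=+$ whenever $z_C>0=z_{-C}$ at $(w,x)$. In that case the covector $\xi=x^{1-}$ has $C_a\xi_a\le0$ for all $a$, with some inequality strict. Orthogonality to the circuit $(C,K(C))$ then forces $K(C)=+$. The same argument applies to the zero lifting on $D$.

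Triangulate $D_K$ so that $H(w,x)$ is constant on open simplices. Sending barycentres to $M(K,H(w,x))$ gives a simplicial map $D_K\to\|Y\|$. In the same way, $M(0,H(w,x))$ gives a map on $D$. Let $\alpha$ be the image of $\partial D$ under the latter map.

On $\partial D_K\setminus\operatorname{int}D$ some entry vanishes. This is clear if some $w_a$ is $0$ or $1$. Otherwise $\|x\|=1$, and then some $|x_a|=1$, because $o$ is not a coloop of $\hat K$. So this ball maps into $\|Y_{<M_K}\|\cap Y'$. Adding the homotopy on $\partial D$ given by $M(0,H)\le M(K,H)$ yields $\beta_K$.

To see that $\alpha$ is not a boundary, fix a spanning tree of $\Gamma$. Consider the following $d+1$ lower sets of $Y_{<M_0}$:

- for each tree edge $a$, the set where $a^+=a^-$ in all covectors, and the set where $a^+=-a^-$ in all covectors;
- for each other edge $a$, the set where $a^\pm$ are loops;
- the set where $B$ is not a basis.

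They have no common element. They also cover $Y_{<M_0}$. Indeed, suppose $M$ lies in none of them. Then the fundamental circuit of each tree edge uses both its ends. The same holds for every other edge, since the elements $a^-$ of its fundamental cycle are dependent in $M_0$, and hence in $M$. This contradicts Claim 3.11.

Recording the sets that do not contain $M$ therefore gives a map $\|Y_{<M_0}\|\to\partial\Delta^d$. On $\partial D$, the composite is linearly homotopic to the restriction of the map $D\to\Delta^d$ with the following homogeneous coordinates: the six entries of tree edges, the $w_a$ of the other edges, and $1-\max_a w_a$.

A generic value of these coordinates determines $w$ and the three tree coordinates of $x$. Three tree coordinates with distinct nonzero absolute values extend uniquely to a point of the graphic Bergman fan. So the map has degree $\pm1$, and $\alpha$ is not a boundary. ∎

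*Proof of Theorem 3.1(a).* Suppose $\mathrm{PsG}_{4,n}$ is weakly equivalent to $\mathrm G_{4,n}$. By Theorem 3.2, the mod 2 Betti numbers of $\mathrm{MacP}_{4,n}$ are at most those of $\mathrm G_{4,n}$. By (T4), $\mu$ is then a mod 2 homology isomorphism.

By Smith theory [Br], $\mu$ is also one on the fixed set of every 2-group of signed permutations. By Mayer–Vietoris, every class in $H_*(\|Y\|,Y')$ therefore comes from the fixed set of $P$ in $\mathrm G_{4,n}$.

Write $*$ for the join. For $K\ne0$, the chain
$$\zeta_K=\alpha*M_0*M_K+\beta_K*M_K$$
has boundary $\alpha*M_0+\beta_K$. So $\zeta_L+\zeta_{-L}$ is a cycle relative to $Y'$.

Map $Y_{>M_0}$ to $\mathrm S^0$ by recording whether an element lies in the component of $M_L$. Passing to the link of $M_0$ gives
$$H_{d+1}(\|Y\|,Y')\to\tilde H_d\big(\|Y_{<M_0}\|*\|Y_{>M_0}\|\big)\to\tilde H_d\big(\|Y_{<M_0}\|*\mathrm S^0\big).$$
By Lemma 3.9 and Claim 3.11, the image of $\zeta_L+\zeta_{-L}$ is the suspension of $\alpha$. This is nonzero by Claim 3.12.

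On the other hand, a $P$-fixed point of $\mathrm G_{4,n}$ with oriented matroid $M_K$ is given by real entries, so $K$ is coherent. The image of the fixed set thus misses the component of $M_L$. Every class coming from it maps into a cone, and so to zero. This is a contradiction. ∎

### 3.6 Sphere bundles and classifying spaces

**Lemma 3.13.** *For $k\ge5$ and finite $n\ge k+6$, the group $\pi_4(\mathrm{MacP}_{k,n})$ has no element of order 2.*

*Proof.* We use coefficients in $\mathbb Z_{(2)}$.

*Step 1: a filtration.* For $X=\mathrm{MacP}_{r,r+c}$ and $G=\mathrm G_{r,r+c}$, let $\partial X$ and $\partial G$ be the parts where there is a loop or a coloop. Let $R_*(r,c)$ be the relative homology of $\mu:(G,\partial G)\to(X,\partial X)$.

Filter by the number of elements that are neither loops nor coloops. The layers of $H_*(\mathrm{MacP}_{k,n},\mathrm G_{k,n})$ are then sums of groups $R_*(r,c)$. By (T4) and induction, $R_*(r,c)=0$ when $\min(r,c)\le3$.

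*Step 2: $R_j(r,c)=0$ for $j\le\max(r,c)$.* By duality, assume $c\ge r$. A loopless $N\in X$ has $q\le r$ connected components. Its matroid polytope $P_N$ has dimension $r+c-q\ge c$. Rescaling the elements splits a factor $\mathbb R^{r+c-q}$ off its stratum in $G$. Hence $H_j(G,\partial G)=0$ for $j<c$.

Let $\Delta$ be the hypersimplex, and put
$$\hat X=\bigcup_{M_0<\dots<M_p}\|M_0<\dots<M_p\|\times P_{M_0}\ \subset\ \|X\|\times\Delta .$$
The projection to $\|X\|$ has convex fibres.

The part of $\hat X$ over a face of $\Delta$ is equivalent to the poset of those $M$ for which $P_M$ meets that face. Intersecting with the face gives a deformation retraction of this poset onto the $M$ whose polytope lies in the face. Therefore
$$H_*(X,\partial X)=H_*(\hat X,\hat X|_{\partial\Delta}).$$

A face of $P_M$ that is not in $\partial\Delta$ is $P_N$ for a loopless $N\le M$. Filtering by skeleta of $\|X\|$ now shows that $H_j(X,\partial X)=0$ for $j<c$. It also shows that $H_c(X,\partial X)$ is generated by the cells $P_N$ with $q=r$.

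Such an $N$ is a direct sum of rank 1 oriented matroids. The closure of its stratum in $G$ is a product of simplices with face poset $X_{\le N}$, so its class comes from $H_c(G,\partial G)$. Step 2 follows from the long exact sequence.

Consequently $H_j(\mathrm{MacP}_{k,n},\mathrm G_{k,n})=0$ for $j\le4$. For $j=5$, this group is generated by copies of $H_5(\mathrm{MacP}_{4,8},\mathrm G_{4,8})$, embedded by adding loops and coloops.

*Step 3: the rational Pontryagin class $p_1$ extends to $\mathrm{MacP}_{k,n}$.* By Step 2, it suffices to extend it from $\mathrm G_{4,8}$ to $\mathrm{MacP}_{4,8}$.

Take $n'$ large. Let $\eta$ be the pullback by $\sigma$ of the vector bundle on $\mathrm{PsG}_{4,n'}$ associated with $\mathrm{PsV}_{4,n'}$. By Observation 2.2, $\mu^*\eta$ and the tautological bundle have the same spherical fibration, and hence the same Stiefel–Whitney classes.

Since $H^4(\mathrm G_{4,n'};\mathbb Q)=\mathbb Qp_1$, we have $\mu^*p_1(\eta)=ap_1$ for some $a$. Evaluate on $\mathbb{CP}^2$ with the bundle $\mathcal O(1)\oplus\mathbb R^2$. The congruence $p_1\equiv w_2^2 \pmod 2$ shows that $a$ is odd. So $p_1(\eta)/a$ restricts to the required extension.

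*Step 4.* The group $\pi_4\mathrm G_{k,n}=\mathbb Z$ is detected by $p_1$, so it injects into $\pi_4\mathrm{MacP}_{k,n}$. The cokernel has odd order by Step 2, (T4) and Lemma 3.6. ∎

*Proof of Theorem 3.1(b).* Suppose $\mathrm{PsG}_{k,n}$ is weakly equivalent to $\mathrm G_{k,n}$. By (T4) the inclusion is injective on mod 2 homology, and hence bijective. By Lemma 3.6 and Observation 2.1, the groups $\pi_j(\mathrm{PsV}_{k,n},\mathrm V_{k,n})$ have odd order for $j=3,4$. For $n=k$ they vanish, since $\mathrm G_{k,k}$ is a point.

Extend the element of Lemma 3.5 to a map $\varphi:C\to\hom(\mathrm S^{k-1})$ on the Moore space $C=\mathrm S^3\cup_2D^4$. Fix $A\in\mathrm V_{k,n}$, and consider the map $y\mapsto A*\varphi(y)$.

The reduced cohomology of $C$ with coefficients of odd order vanishes, so this map deforms into $\mathrm V_{k,n}$. Since $\mathrm V_{k,\infty}$ is contractible, the map is null-homotopic in $\mathrm{PsV}_{k,n'}$ for large finite $n'$.

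Consider the sphere bundle over the suspension of $C$ with clutching function $\varphi$. It carries a continuous family of arrangements, given by $A$ on one cone and by the null-homotopy on the other. By Observation 2.2, its spherical fibration is pulled back from $\mathrm{MacP}_{k,n'}$.

The restriction of the classifying map to $\mathrm S^4$ has order at most 2, so it is null-homotopic by Lemma 3.13. The bundle is therefore fibre homotopy trivial over $\mathrm S^4$. This contradicts Lemma 3.5. ∎

### 3.7 Topology of pseudolinear realization spaces

*Proof of Theorem 3.3.* Fix $A\in\mathrm{PsV}(M)$, and let $K\subset\hom(\mathrm S^{k-1})$ be its stabilizer. Regular cell complexes with the same face poset are cellularly homeomorphic. So in the homeomorphism metric, $\mathrm{PsV}(M)$ is the product of the coset space $K\backslash\hom(\mathrm S^{k-1})$ with a convex set of weights.

By coning over skeleta, $K$ is homeomorphic to the product, over all cells, of the groups of homeomorphisms of a cell that fix its boundary. By the Alexander trick, $K$ is contractible and locally contractible. Its cosets are therefore contractible and equi-locally contractible.

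Michael's selection theorem [Mi, Theorem 1.2] now shows that the quotient map to the coset space has the lifting property for every finite polyhedral pair. So it is a weak equivalence. Dividing by the free action of $\mathrm O_k$ gives the stated homotopy type. It is trivial for $k\le4$ by (T1). It is nontrivial for $k\ge5$ by Lemma 3.5, since $\pi_3\mathrm O_k=\mathbb Z$.

Now let $k\ge5$, and suppose $\mathrm{PsG}(M)$ is weakly contractible in the Fréchet metric. Then $\pi_3\mathrm{PsV}(M)=\pi_3\mathrm O_k$ is torsion free. So the element of Lemma 3.5 dies under the orbit map of $A$. As in the last proof, its bundle over $\mathrm S^4$ carries a continuous family of realizations of $M$. By Observation 2.2 that bundle is fibre homotopy trivial, which is a contradiction. ∎

**Question 3.14.** Is $\mathrm{PsV}_{4,\infty}$ contractible? By Theorem 3.2, a positive answer would make $\mathrm{MacP}_{4,\infty}$ a homotopy retract of $\mathrm G_{4,\infty}$. We also do not know whether rank 4 realization spaces are weakly contractible in the Fréchet metric.
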